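\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\gr}{\curvearrowright}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fg}{fg}

\title{Chain rule symmetry for singular SPDEs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the counter-terms of the geometric stochastic heat equations that respect the chain rule, for every target dimension $d$ and every number $m$ of noises, Gaussian or not. They are exactly the linear combinations of iterated covariant derivatives. This was known for scalar equations and for sufficiently large $d$ and $m$. We also find the exact range in which the dimension count of Bruned and Dotsenko is valid: for counter-terms of degree at most $n$ in the noise, it is $m\ge\fl{n/2}$ and $d\ge\fl{(3n-2)/4}$. The first result comes from normal coordinates. The second combines the Tutte--Berge formula for matchings with an identity of Amitsur--Levitzki type.
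\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation, context, and methods: the SPDE side}

For an ordinary stochastic differential equation, the Stratonovich integral gives a notion of solution that does not depend on coordinates. For singular SPDEs this property has to be obtained by a choice of renormalisation. The main example is the geometric stochastic heat equation for $u\colon\R_+\times\mathbb T\to\R^d$, driven by $m$ independent, identically distributed, centred noises. Its regularised and renormalised form is
\begin{equation}\label{eq:spde}
\partial_tu^\alpha=\partial_x^2u^\alpha+\Gamma^\alpha_{\beta\gamma}(u)\,\partial_xu^\beta\partial_xu^\gamma+K^\alpha_\beta(u)\,\partial_xu^\beta+h^\alpha(u)+\sigma^\alpha_i(u)\,\xi_i^\varepsilon+\Upsilon^\alpha_{\Gamma,\sigma}[\tau](u).
\end{equation}
Here $\Gamma$ is a torsion-free connection and $\sigma_1,\dots,\sigma_m$ are vector fields. The counter-term $\Upsilon_{\Gamma,\sigma}[\tau]$ is the elementary differential of a linear combination $\tau=\tau_\varepsilon$ of decorated trees, supplied by the theory of regularity structures \cite{H,BHZ,CH,BCCH}. It lies in a finite-dimensional space $\cS^g_n$ for Gaussian noises, and $\cS^c_n$ for noises described by cumulants. The integer $n$ bounds the number of noise vertices in a tree. It equals $4$ for space-time white noise and grows as the noise gets rougher.

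Bruned, Gabriel, Hairer and Zambotti \cite{BGHZ} showed that, for white noise and large $d$ and $m$, the counter-terms respecting the chain rule form a space of dimension $15$, spanned by iterated covariant derivatives. Bruned and Dotsenko \cite{BD} extended this description to all $n$ and to cumulants, again for sufficiently large $d$ and $m$. They also computed the dimension of the span $\cV^j_n\subset\cS^j_n$ of the iterated covariant derivatives, for $j\in\{g,c\}$. The scalar equation was then treated by Bellingeri and Bruned \cite{BB} with multi-indices. These two regimes are surveyed in \cite{B}.

In between, different combinations of trees can define the same counter-term, so invariance is no longer an equation between trees. The characterisation in small dimensions is posed as an open problem in \cite[Sec.~4.3]{BD}. It is suggested in \cite[Sec.~1.4]{BD} that exotic operations on vector fields produce further invariants there. Our first result shows that no further counter-terms appear.

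\begin{theorem}\label{thm:A}
Let $j\in\{g,c\}$. There is a projection $\Pi\colon\cS^j_n\to\cV^j_n$ such that, for all $d,m\ge1$ and $\tau\in\cS^j_n$, the following are equivalent.
\begin{enumerate}
\item Equation \eqref{eq:spde} transforms according to the chain rule, for all choices of its coefficients.
\item $\Upsilon_{\Gamma,\sigma}[\tau]=\Upsilon_{\Gamma,\sigma}[\Pi\tau]$ for all $\Gamma$ and $\sigma_1,\dots,\sigma_m$ on $\R^d$.
\end{enumerate}
In particular, the space $\cG^j_n(d,m)$ of counter-terms $(\Gamma,\sigma)\mapsto\Upsilon_{\Gamma,\sigma}[\tau]$ that respect the chain rule is spanned by iterated covariant derivatives.
\end{theorem}

Thus $\cG^j_n(d,m)$ is always a quotient of $\cV^j_n$. Our second result says exactly when the two spaces coincide.

\begin{theorem}\label{thm:B}
Let $j\in\{g,c\}$ and $n\ge2$, with $n$ even if $j=g$. Then $\dim\cG^j_n(d,m)=\dim\cV^j_n$ if and only if
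\[
m\ge\Big\lfloor\frac n2\Big\rfloor\qquad\text{and}\qquad d\ge\Big\lfloor\frac{3n-2}4\Big\rfloor .
\]
\end{theorem}

For example, the dimension $15$ for white noise is attained exactly when $d,m\ge2$. The dimension computed in \cite{BD} for $\cV^c_7$ is attained exactly when $d\ge4$ and $m\ge3$, and the one for $\cV^g_8$ exactly when $d\ge5$ and $m\ge4$. Both theorems concern the form of the renormalised equation. We add nothing to the known convergence results for its solutions.

\subsection{Motivation, context, and methods: the algebraic side}

The classical reduction theorems \cite{S} express a natural operator of vector fields and a torsion-free connection through the curvature and covariant derivatives. They are proved with normal coordinates. Markl \cite{M} and Jany\v ska and Markl \cite{JM} recast the subject in terms of graphs. Their generation theorem \cite[Thm.~A]{JM} holds in every dimension, but it allows traces, such as divergences and the Ricci tensor, and these are not available as counter-terms. Related expansions without traces were studied by Gavrilov \cite{G1,G2}.

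Our proof of Theorem~\ref{thm:A} is the classical argument carried out on trees. Passing to normal coordinates never creates a trace, and so it defines a projection on trees that does not depend on the dimension.

Most of the work goes into Theorem~\ref{thm:B}. By \cite[Thm.~1.3]{BD}, formal iterated covariant derivatives form a free Lie-admissible algebra. The question is therefore which further identities hold on $\R^d$. For multilinear operators of $n$ vector fields, with traces allowed, the absence of such identities is proved in \cite[Thm.~D]{JM} for $d\ge2n-1$. For operators without traces we obtain the optimal bound, and we allow repeated arguments.

\begin{theorem}\label{thm:C}
Let $1\le r\le n\le2r+1$ and $d\ge1$. Interpret the product in the free Lie-admissible algebra on $r$ generators as the covariant derivative. Some nonzero element of degree at most $n$ vanishes for all vector fields and all torsion-free connections on $\R^d$ if and only if
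\[
d<\Big\lfloor\frac{n+r-1}2\Big\rfloor .
\]
\end{theorem}

Taking $r=n$, we see that the first identity on $\R^d$ that does not follow from Lie-admissibility has degree $d+2$.

To exclude identities, we colour the vertices of a tree by coordinate indices so that the resulting monomial essentially determines the tree. The model is the staircase argument showing that $d\times d$ matrices have no identity of degree less than $2d$. Saving colours turns out to be a matching problem. To construct identities, we adapt Rosset's proof \cite{R} of the Amitsur--Levitzki theorem \cite{AL} to exterior powers.

\subsection{Outline of the paper}

Section~\ref{sec:spde} defines the spaces of trees and their elementary differentials. Section~\ref{sec:tools} states the classical facts that we use. In Section~\ref{sec:chain} we construct $\Pi$ and prove Theorem~\ref{thm:A}. Section~\ref{sec:range} proves Theorems~\ref{thm:C} and~\ref{thm:B}. It ends with dimension formulae, which cover white noise for all $d$ and $m$.

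\subsection{Open questions arising from this work}

We give no closed formula for $\dim\cG^j_n(d,m)$ when $2\le d<\fl{(3n-2)/4}$. Trees that are paths already give products of generic $d\times d$ matrices, so this question is tied to the description of matrix identities; see \cite{BL} for elementary differentials in a fixed dimension. It would also be interesting to find the threshold in Theorem~\ref{thm:C} when $n>2r+1$.

\section{Background from SPDEs}\label{sec:spde}

\subsection{Christoffel trees and elementary differentials}

Following \cite{BD}, a \emph{Christoffel tree} is a non-planar rooted tree with white and black vertices, in which every black vertex has two distinguished children. These are called \emph{special}, and all other children are \emph{ordinary}. Leaves are therefore white. The \emph{degree} of a tree is its number of white vertices. A tree of degree $n$ has at most $n-1$ black vertices. A vertex does not count as its own ancestor, and a \emph{subtree} always consists of a vertex and all its descendants.

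Let $\cT_r$ be the real vector space spanned by the Christoffel trees whose white vertices carry labels in $\{1,\dots,r\}$. We write $\tau_T$ for the coefficient of a tree $T$ in $\tau\in\cT_r$. We denote by $x_i[t_1,\dots,t_k]$ the tree with a white root labelled $i$ and subtrees $t_1,\dots,t_k$. We denote by $\gamma(s,t;t_1,\dots,t_k)$ the tree with a black root, special subtrees $s,t$ and ordinary subtrees $t_1,\dots,t_k$. Both notations are extended multilinearly, and shortened to $x_i$ and $\gamma(s,t)$ when $k=0$.

Let $X_1,\dots,X_r$ be vector fields and $\Gamma$ a torsion-free connection on $\R^d$. A \emph{colouring} of $T$ is a map $\kappa$ from its vertices to $\{1,\dots,d\}$. Its monomial $M(T,\kappa)$ has one factor for each vertex $v$, namely
\[
\partial_{\kappa(w_1)}\cdots\partial_{\kappa(w_k)}X_i^{\kappa(v)}
\qquad\text{or}\qquad
\partial_{\kappa(w_1)}\cdots\partial_{\kappa(w_k)}\Gamma^{\kappa(v)}_{\kappa(w)\kappa(w')}.
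\]
The first form is for a white vertex labelled $i$, and the second for a black vertex with special children $w,w'$. In both, $w_1,\dots,w_k$ are the ordinary children. The elementary differential is
\begin{equation}\label{eq:ups}
\Upsilon^\alpha_{\Gamma,X}[T]=\sum_{\kappa\colon\kappa(\mathrm{root})=\alpha}M(T,\kappa).
\end{equation}
The convention of \cite{BD} has an extra factor $2$ for each black vertex, which only rescales the basis.

Let $\cK^d_r$ be the space of those $\tau\in\cT_r$ for which $\Upsilon_{\Gamma,X}[\tau]=0$ for all $\Gamma$ and $X$ on $\R^d$. The jets of $\Gamma$ and $X$ at a point are arbitrary. Hence $\tau\in\cK^d_r$ if and only if every monomial has coefficient zero in every component of $\Upsilon[\tau]$. The monomial of an injective colouring determines the tree, so $\bigcap_d\cK^d_r=0$.

Let $s\gr t$ be the sum of all ways to attach the root of $s$ to a vertex of $t$ as an ordinary child, and put
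\[
\nabla_st=s\gr t+\gamma(s,t).
\]
By the Leibniz rule, $\Upsilon$ sends this product to the covariant derivative $\nabla_XY=X^\beta\partial_\beta Y+\Gamma(X,Y)$. Let $\cV_r\subset\cT_r$ be the subalgebra generated by $x_1,\dots,x_r$ under $\nabla$. It is the free Lie-admissible algebra on these generators \cite[Thm.~1.3]{BD}. We use this fact only to phrase Theorem~\ref{thm:C} and to quote a character in Section~\ref{sec:count}.

\subsection{Gaussian noises, cumulants and the chain rule}

The space $\cS^c_n$ is spanned by the Christoffel trees of degree at most $n$ whose white vertices are partitioned into blocks of size at least two. The subspace $\cS^g_n$ is spanned by those in which all blocks have size two.

A labelled tree $T$ in which no label occurs exactly once gives a partitioned tree $\fg(T)$, by grouping equal labels and forgetting their names. The space $\cV^j_n$ is spanned by the elements $\fg(v)$ that lie in $\cS^j_n$, where $v$ is a $\nabla$-monomial in the generators. Let $\Sigma_m\colon\cS^j_n\to\cT_m$ sum over all ways to give each block a label in $\{1,\dots,m\}$. Then $\Sigma_m\cV^j_n\subset\cV_m$. The counter-term in \eqref{eq:spde} is, by definition, $\Upsilon_{\Gamma,\sigma}[\Sigma_m\tau]$.

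A diffeomorphism $\varphi$ of $\R^d$ acts on tensors in the usual way, and on connections by
\[
(\varphi\cdot\Gamma)(\varphi(u))(D\varphi\,a,D\varphi\,b)=D\varphi\,\Gamma(u)(a,b)-D^2\varphi(a,b).
\]

\begin{definition}
An element $\tau\in\cT_r$ is \emph{geometric in dimension $d$} if
$\varphi\cdot\Upsilon_{\Gamma,X}[\tau]=\Upsilon_{\varphi\cdot\Gamma,\varphi\cdot X}[\tau]$
for all $\Gamma$ and $X$ on $\R^d$ and all diffeomorphisms $\varphi$ homotopic to the identity.
\end{definition}

This is the definition of \cite{BGHZ,BD} with the dimension held fixed. Elements of $\cV_r$ are geometric in every dimension. If $u$ solves \eqref{eq:spde}, then $\varphi(u)$ solves the equation with transformed coefficients and with counter-term $\varphi\cdot\Upsilon_{\Gamma,\sigma}[\tau]$. Condition~1 of Theorem~\ref{thm:A} thus means that $\Sigma_m\tau$ is geometric in dimension $d$.

\section{Background from geometry and combinatorics}\label{sec:tools}

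\subsection{Normal coordinates}

We call $\Gamma$ \emph{normal at $u_0$} if $\Gamma(u_0+w)(w,w)=0$ for all small $w$. By Taylor expansion, the symmetrisation of $\partial_{\beta_1}\cdots\partial_{\beta_k}\Gamma^\alpha_{\beta\gamma}(u_0)$ in all its $k+2$ lower indices then vanishes for every $k\ge0$.

\begin{lemma}\label{lem:normal}
For every $\Gamma$ and $u_0$ there is a diffeomorphism $\varphi$ of $\R^d$, homotopic to the identity, such that $\varphi(u_0)=u_0$, $D\varphi(u_0)=\mathrm{id}$ and $\varphi\cdot\Gamma$ is normal at $u_0$.
\end{lemma}

\begin{proof}
Near $u_0$ put $\psi=u_0+\exp_{u_0}^{-1}$, so that $\psi(u)-u=O(|u-u_0|^2)$. Let $\zeta$ be a smooth cut-off function equal to $1$ near $0$, and set $\varphi(u)=u+\zeta((u-u_0)/\delta)(\psi(u)-u)$. Then $D\varphi-\mathrm{id}=O(\delta)$ uniformly. For small $\delta$, the map $\varphi$ is therefore a diffeomorphism isotopic to the identity. Near $u_0$, the lines through $u_0$ are geodesics of $\varphi\cdot\Gamma$, which is the normality condition.
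\end{proof}

\subsection{Matchings}

For a finite graph $G$, let $\mu(G)$ be the least number of parts in a partition of its vertices into single vertices and pairs of adjacent vertices. The Tutte--Berge formula \cite{LP} reads
\begin{equation}\label{eq:TB}
\mu(G)=\max_Sf(S),\qquad f(S)=\sum_{C}\ce{|C|/2}.
\end{equation}
Here $S$ runs over all sets of vertices, and $C$ over the connected components of $G-S$. We also use Hall's theorem \cite{LP}: finitely many sets have distinct representatives if the union of any $k$ of them has at least $k$ elements.

\subsection{Polynomial representations}

A nonzero polynomial representation of $GL_r$ of degree $\ell$ has a nonzero weight vector whose weight is \emph{balanced}, meaning that its $r$ entries differ by at most one. Indeed, the balanced partition of $\ell$ is dominated by every partition of $\ell$ with at most $r$ parts, so the corresponding Kostka numbers are positive \cite{Mac}.

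The $O(m)$-invariants in $(\R^m)^{\otimes n}$ are spanned by the tensors given by pairings. The irreducible polynomial representation of $GL_m$ with highest weight $\nu$ has a line of $O(m)$-invariants if $\nu=2\lambda$ for a partition $\lambda$, and no nonzero invariant otherwise \cite{GW}.

\section{Chain rule symmetry}\label{sec:chain}

\subsection{A complement to the covariant derivatives}

Let $v$ be a black vertex of a tree, with $N$ children. The \emph{symmetrisation} of the tree at $v$ is the average over the $\binom N2$ ways to choose the special children of $v$. Let $\cI_r\subset\cT_r$ be the span of all such symmetrisations. Then
\begin{equation}\label{eq:Ivan}
\Upsilon_{\Gamma,X}[\tau](u_0)=0\qquad\text{if $\tau\in\cI_r$ and $\Gamma$ is normal at $u_0$.}
\end{equation}

\begin{proposition}\label{prop:dec}
We have $\cT_r=\cV_r\oplus\cI_r$.
\end{proposition}

\begin{proof}
A \emph{template} is a tree with $k$ marked leaves. It defines a multilinear map $\cT_r^k\to\cT_r$, by putting the arguments in place of those leaves. Its \emph{order} is its number of black vertices. A \emph{tensor} is a linear combination of templates. It is \emph{covariant} if it maps $\cV_r^k$ to $\cV_r$. A tensor takes values in $\cI_r$ as soon as one of its arguments is in $\cI_r$.

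For a tensor $P$ and $t=(t_1,\dots,t_k)$, let $\partial P(t_0,t)$ be the sum of all ways to attach $t_0$ as an ordinary child to an unmarked vertex of $P$. Define
\begin{align*}
(\nabla P)(t_0,t)&=\nabla_{t_0}(P(t))-\sum_iP(\dots,\nabla_{t_0}t_i,\dots)\\
&=\partial P(t_0,t)+\gamma(t_0,P(t))-\sum_iP(\dots,\gamma(t_0,t_i),\dots).
\end{align*}
The second line shows that $\nabla P$ is a tensor, and the first that it is covariant if $P$ is. Next, $s\gr(t\gr w)-(s\gr t)\gr w$ is symmetric in $s$ and $t$, which gives
\begin{align}
R(s,t)w&:=\nabla_s\nabla_tw-\nabla_t\nabla_sw-\nabla_{\nabla_st-\nabla_ts}w\notag\\
&\phantom{:}=\gamma(t,w;s)-\gamma(s,w;t)+\gamma(s,\gamma(t,w))-\gamma(t,\gamma(s,w)).\label{eq:R}
\end{align}
So $R$ is a covariant tensor. The terms of lowest order in the covariant tensors $\nabla^kx_i$ and $\nabla^kR$ are
\[
x_i[t_1,\dots,t_k]\qquad\text{and}\qquad\gamma(t,w;s,t_1,\dots,t_k)-\gamma(s,w;t,t_1,\dots,t_k).
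\]

Call a template with exactly one unmarked vertex a \emph{corolla}. Any two pairs in a finite set are connected by moves that replace one element. Hence a black corolla minus its symmetrisation is a combination of differences of the form just displayed. (With only two inputs it is zero.) It follows that for every corolla $c$ there is a covariant tensor $\hat c$ such that $\hat c-c$ is the sum of a tensor with values in $\cI_r$ and templates of higher order than $c$.

Write a tree as $T=c(T_1,\dots,T_k)$, and define recursively $\hat T=\hat c(\hat T_1,\dots,\hat T_k)\in\cV_r$. By induction, $\hat T-T$ is the sum of an element of $\cI_r$ and a combination of trees of the same degree as $T$ with more black vertices. In a given degree the number of black vertices is bounded. Downward induction on this number gives $\cT_r=\cV_r+\cI_r$.

Finally, let $\tau\in\cV_r\cap\cI_r$. It is geometric in every dimension, so Lemma~\ref{lem:normal} and \eqref{eq:Ivan} show that $\Upsilon[\tau]$ vanishes at every point. Thus $\tau\in\bigcap_d\cK^d_r=0$.
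\end{proof}

Let $\Pi\colon\cT_r\to\cV_r$ be the projection along $\cI_r$. The proof gives a finite algorithm for computing it. Both summands are graded by the number of occurrences of each label, and are preserved by arbitrary maps between sets of labels. Hence $\Pi$ preserves this grading and commutes with such maps.

\subsection{Geometric counter-terms in a fixed dimension}

\begin{theorem}\label{thm:lab}
An element $\tau\in\cT_r$ is geometric in dimension $d$ if and only if $\tau-\Pi\tau\in\cK^d_r$.
\end{theorem}

\begin{proof}
The condition is sufficient because $\Pi\tau$ is geometric. Conversely, if $\tau$ is geometric in dimension $d$, then so is $\omega=\tau-\Pi\tau\in\cI_r$. Given $\Gamma$, $X$ and $u_0$, take $\varphi$ from Lemma~\ref{lem:normal}. By \eqref{eq:Ivan},
\[
\Upsilon_{\Gamma,X}[\omega](u_0)=(\varphi\cdot\Upsilon_{\Gamma,X}[\omega])(u_0)=\Upsilon_{\varphi\cdot\Gamma,\varphi\cdot X}[\omega](u_0)=0.\qedhere
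\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\Pi$ commutes with relabelling, the formula $\Pi\fg(T)=\fg(\Pi T)$ defines a projection of $\cS^j_n$ onto $\cV^j_n$, and $\Sigma_m\Pi=\Pi\Sigma_m$. Apply Theorem~\ref{thm:lab} to $\Sigma_m\tau$.
\end{proof}

\begin{remark}
The exotic operations mentioned in \cite[Sec.~1.4]{BD}, such as the $N$-commutators of \cite{D}, are combinations of trees without black vertices that are geometric in a particular dimension. As formal combinations they need not belong to $\cV_r$. By Theorem~\ref{thm:lab}, the vector fields that they define in that dimension are nevertheless combinations of iterated covariant derivatives, for any torsion-free connection.
\end{remark}

\section{The exact stable range}\label{sec:range}

A tree is \emph{reduced} if each of its black vertices has at least three children. A reduced tree with $b$ black vertices has at least $2b+1$ leaves. A tree that is not reduced is its own symmetrisation at some vertex, so it lies in $\cI_r$. By Proposition~\ref{prop:dec}, every nonzero element of $\cV_r$ has a nonzero coefficient at some reduced tree. Our first aim is to detect that coefficient with few colours.

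\subsection{Colourings that determine a tree}

\begin{definition}
A \emph{grouping} of a labelled tree is a partition of its vertices into classes of the following types:
\begin{itemize}
\item[(a)] a single vertex;
\item[(b)] a vertex and one of its ancestors;
\item[(c)] two or more leaves with the same label, possibly with one common ancestor;
\item[(d)] a black vertex and two of its children.
\end{itemize}
At most one class may be of type (d).
\end{definition}

If $w$ and $z$ are children of a black vertex of $T$, let $T^{wz}$ be the tree obtained by exchanging their kinds, special or ordinary. Thus $T^{wz}=T$ if they are of the same kind. A grouping of $T$ is also a grouping of $T^{wz}$.

\begin{lemma}\label{lem:rigid}
Let $\tau\in\cK^d_r$, and suppose that $T$ has a grouping with at most $d$ classes. If there is no class of type (d), then $\tau_T=0$. If there is one, with children $w$ and $z$, then $a\tau_T+a'\tau_{T^{wz}}=0$ for some $a>0$ and $a'\ge0$.
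\end{lemma}

\begin{proof}
In a class of type (b), or of type (c) with an ancestor, call the ancestor the \emph{head} and the other vertices the \emph{feet}. A \emph{crossing} consists of a foot $c$ with head $u$, and a class $\{c',u'\}$ of type (b), such that $c,c',u,u'$ occur in this order on the way to the root.

Given a crossing, exchanging the heads $u$ and $u'$ produces another grouping. The exchange strictly decreases the sum, over all classes with a head, of
\[
(\text{depth of the head})\times(\text{greatest depth of a foot}).
\]
So we may assume that there are no crossings. Let $\kappa$ give each class its own colour.

Suppose that $M(T',\kappa')=M(T,\kappa)$ and that the two roots have the same colour. Say that each vertex occupies a \emph{socket}: an input position of its parent or, for the root, the output position. The factors of the monomial identify the vertices of $T'$ with those of $T$, preserving labels, colours, and the colours and kinds of input positions. So $T'$ arises from $T$ by permuting the vertices of each class among the sockets of that class.

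A class of type (a) stays in place. In a class $\{v,w,z\}$ of type (d), the vertex $v$ cannot become its own child. So it stays in place, and $w,z$ remain its children.

Suppose that some head moves, and let $u$ be a deepest such head. It takes the socket of one of its feet $c$. Let $y$ lie strictly between $c$ and $u$ in $T$. If $y$ is a head, it does not move, by the choice of $u$. If $y$ is a foot, its class is of type (b), since $y$ is not a leaf. As there are no crossings, the head of $y$ is deeper than $u$, so again $y$ does not move. In the remaining cases $y$ is of type (a) or (d), and keeps its parent. Following parents in $T'$ from $u$ therefore leads back to $u$, which is impossible in a tree.

So no head moves. Permuting leaves with equal labels does not change the tree. Hence $T'=T$ or, if there is a class of type (d), possibly $T'=T^{wz}$. The lemma follows by taking the coefficient of $M(T,\kappa)$ in \eqref{eq:ups}.
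\end{proof}

\subsection{Groupings with few classes}

Let $T$ be a reduced tree. We may declare some of its leaves to be \emph{holes}, and we assume that each label occurs on at most two of the other leaves. Two such leaves with the same label are \emph{twins}. Let $G$ be the graph on the vertices of $T$ other than the holes, in which two vertices are adjacent if they are twins or if one is an ancestor of the other. Adjacent pairs are classes of type (b) or (c).

A \emph{trunk} is a set of non-leaf vertices, possibly empty, that contains all ancestors of its elements. The complement of a trunk $S$ is a disjoint union of maximal subtrees, its \emph{branches}. Each component $C$ of $G-S$ is a union of $j_C\ge1$ branches with their holes removed. If $C$ has $b_C$ black vertices, these branches have at least $2b_C+j_C$ leaves, holes included.

\begin{lemma}\label{lem:trunk}
Let $f$ be as in \eqref{eq:TB}. For every trunk $S_0$, the number $\mu(G-S_0)$ is the maximum of $f(S)$ over the trunks $S\supseteq S_0$.
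\end{lemma}

\begin{proof}
By \eqref{eq:TB}, it is the maximum over all sets $S\supseteq S_0$. Suppose that $w\in S$ is a leaf or has an ancestor outside $S$; then $w\notin S_0$. The ancestors and descendants of $w$ outside $S$ lie in one component of $G-S$, and $w$ has at most one twin. Removing $w$ from $S$ thus replaces at most two components, of sizes $a,a'\ge0$, by one of size $a+a'+1$. Since $\ce{(a+a'+1)/2}\ge\ce{a/2}+\ce{a'/2}$, this does not decrease $f$. Repeating this step leads to a trunk.
\end{proof}

\begin{proposition}\label{prop:two}
Let $r\ge2$, and let $T\in\cT_r$ be a reduced tree of degree $n\le2r+1$ in which each label occurs on at most two leaves. If $d\ge\fl{(n+r-1)/2}$, then $\tau_T=0$ for all $\tau\in\cK^d_r$.
\end{proposition}

\begin{proof}
We take no holes.

\emph{Step 1: a first bound.} Let $S$ be a trunk and $C$ a component of $G-S$. Suppose that $C$ has $n_C$ white vertices and that $r_C$ labels occur on its leaves. Counting leaves gives $2b_C+j_C\le2r_C$, so $b_C+1\le r_C$ and
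\begin{equation}\label{eq:comp}
2\ce{|C|/2}\le|C|+1=n_C+b_C+1\le n_C+r_C.
\end{equation}
Different components have different labels on their leaves. By Lemma~\ref{lem:trunk},
\begin{equation}\label{eq:first}
\mu(G)\le(n+r)/2.
\end{equation}
This step holds for all $n$ and $r$. If \eqref{eq:first} is strict, then $\mu(G)\le d$ and Lemma~\ref{lem:rigid} applies. So assume that $\mu(G)=N:=(n+r)/2$. We have $d\ge N-1$, and we must save one more class.

\emph{Step 2: the case of equality.} Let $S$ be maximal under inclusion among the trunks with $f(S)=N$. Equality holds in all the estimates above. Thus $S$ consists of black vertices and every label occurs on a leaf. Moreover, each component $C$ has odd size and satisfies $r_C=b_C+1$, whence $j_C\le2$.

We claim that $C-y$ has a perfect matching whenever $y$ is the root of a branch of $C$. If $y$ is not a leaf, then $S\cup\{y\}$ is a trunk, and $\mu(G-S-y)\le N-1$ by maximality and Lemma~\ref{lem:trunk}. Each other component $C'$ contributes at least $\ce{|C'|/2}$ to $\mu(G-S-y)$, so $\mu(C-y)\le(|C|-1)/2$. If $y$ is a leaf, then $C-y$ is empty or a single branch. Applying \eqref{eq:first} to that branch gives $\mu(C-y)\le(n_C-1+r_C)/2=|C|/2$, and $|C|$ is odd. This proves the claim.

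\emph{Step 3: $S$ is empty.} Let $\rho$ be the root of $T$, and take a perfect matching of $G-\rho$. It has $N-1$ pairs. The tree has $b=r-1\ge1$ black vertices and at least $2b+1=2r-1$ leaves, so at most two of its white vertices are not leaves. Hence $G-\rho$ has at most $b+1<2b+1$ vertices that are not leaves. Some pair must then consist of two leaves, which are twins. Adding $\rho$ to that pair gives a grouping with $N-1$ classes and none of type (d). So $\tau_T=0$.

\emph{Step 4: $S$ is not empty.} Choose $v\in S$ with no child in $S$, and choose three of its children. They are roots of branches. As $j_C\le2$, we may name them $x,y,z$ so that the component $C_z$ of $z$ contains neither $x$ nor $y$. For each $w\in\{x,y\}$ we construct a grouping with $N-1$ classes that contains $\{v,w,z\}$. Let $C_w$ be the component of $w$.

We first assign to the vertices $u\in S\setminus\{v\}$ distinct components, other than $C_w$ and $C_z$, such that the component assigned to $u$ contains a branch root $y_u$ descending from $u$. To check Hall's condition, let $U\subseteq S\setminus\{v\}$ be nonempty. Let $U'$ consist of $U$ and its descendants in $S$. The vertices of $U'$ have at least $3|U'|$ children, of which at most $|U'|-1$ lie in $U'$. So at least $2|U'|+1$ branch roots descend from $U$.
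\begin{itemize}
\item If $v\in U'$, then $|U'|\ge|U|+1$, and at most four of these roots lie in $C_w\cup C_z$.
\item If $v\notin U'$, then $w$ and $z$ are not among these roots, and at most two of them lie in $C_w\cup C_z$.
\end{itemize}
In both cases at least $2|U|-1$ roots remain, and they meet at least $|U|$ components. So the assignment exists.

Take the class $\{v,w,z\}$ and the classes $\{u,y_u\}$. In each component not yet met, take one branch root as a class of type (a). Exactly one branch root has now been used in every component, and Step~2 gives a perfect matching of the rest. Each component $C$ meets $\ce{|C|/2}$ classes, and $C_w$ and $C_z$ share one. So there are $N-1$ classes.

If $z$ is of the same kind as $x$ or $y$, Lemma~\ref{lem:rigid} now gives $\tau_T=0$. Otherwise $x$ and $y$ are of one kind and $z$ is of the other. In $T^{xz}$, the vertices $y$ and $z$ are then of the same kind, so the grouping with $w=y$ gives $\tau_{T^{xz}}=0$. The grouping with $w=x$ then gives $\tau_T=0$.
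\end{proof}

One more configuration arises when $n=2r+1$.

\begin{proposition}\label{prop:three}
Let $T\in\cT_r$ be a reduced tree all of whose white vertices are leaves. Suppose that one label occurs three times and each of the other $r-1$ labels occurs twice. If $d\ge\fl{3r/2}$, then $\tau_T=0$ for all $\tau\in\cK^d_r$.
\end{proposition}

\begin{proof}
Consider, more generally, a reduced tree whose white vertices are all leaves, and whose leaves consist of at most three holes and $q$ pairs of twins. We prove the following claim by induction on the size of the tree.

\emph{The vertices other than the holes can be partitioned into at most $(3q+1)/2$ classes of types (a), (b) and (c), provided that, when there are three holes, we may set aside one of their common ancestors.}

The proposition follows from this claim. Take as holes the three leaves with the same label, so that $q=r-1$. Put them in one more class, together with the vertex set aside, if any. There are then at most $3r/2$ classes, and Lemma~\ref{lem:rigid} applies.

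Call a subtree \emph{critical} if it does not separate any pair of twins, has an odd number $b$ of black vertices, and has exactly $2b+1$ leaves. It then contains one or three holes.

Let $S$ be a trunk and $C$ a component of $G-S$. Suppose that $C$ has $q_C$ pairs of twins and that its branches contain $h_C$ holes. Then $|C|=2q_C+b_C$ and $2q_C+h_C\ge2b_C+j_C$. Put
\[
e_C=2\ce{|C|/2}-3q_C=2\ce{b_C/2}-q_C.
\]
The inequality gives the following bounds.
\begin{itemize}
\item If $h_C=0$, then $q_C\ge b_C+1$ and $e_C\le0$.
\item If $h_C=1$, then $q_C\ge b_C$, and $e_C\le0$ unless $C$ comes from a single critical branch.
\item If $h_C=2$, then $q_C\ge b_C$ and $e_C\le1$.
\item If $h_C=3$, then $q_C\ge b_C-1$, and $e_C\le1$ unless $C$ comes from a single critical branch.
\end{itemize}
At most one component has $h_C\ge2$. So if no branch is critical, then
\begin{equation}\label{eq:holes}
2f(S)\le3q+1,\qquad\text{and}\quad2f(S)\le3q\quad\text{if there is only one hole.}
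\end{equation}
If the tree has no critical subtree, the claim follows from Lemma~\ref{lem:trunk}.

Otherwise let $T'$ be a minimal critical subtree, with root $x$, graph $G'$, $b'$ black vertices and $q'$ pairs of twins. No branch of a trunk of $T'$ containing $x$ is critical. So Lemma~\ref{lem:trunk} and \eqref{eq:holes} bound $\mu(G'-x)$.
\begin{itemize}
\item If $T'$ has three holes, then $q'=b'-1$ is even and $\mu(G'-x)\le3q'/2$. We set $x$ aside.
\item If $T'$ has one hole, then $q'=b'$ is odd and $\mu(G'-x)\le(3q'-1)/2$. As $G'-x$ has $3q'-1$ vertices, it has a perfect matching. Its $2q'$ leaves outnumber its $q'-1$ black vertices, so some pair consists of twins. We add $x$ to that pair.
\end{itemize}
In both cases $T'$ uses at most $3q'/2$ classes. Now replace $T'$ by a single hole and apply the induction hypothesis. In the first case the new tree has only one hole, so no second vertex is set aside. In the second case a common ancestor of the new holes is a common ancestor of the old ones. The total is at most $3q'/2+(3(q-q')+1)/2=(3q+1)/2$.
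\end{proof}

\subsection{Identities below the threshold}

Let $p\ge2$ and $0\le2s\le p$. Let $Z=x_p$; if $p$ is even, we also allow $Z=\nabla_{x_{p-1}}x_p$. For even $p$ put
\[
\Omega(t_1,\dots,t_p)=\sum_{\pi\in\mathfrak S_p}\sgn(\pi)\,R(t_{\pi(1)},t_{\pi(2)})\cdots R(t_{\pi(p-1)},t_{\pi(p)})Z.
\]
For odd $p$ use the same formula, with the product ending in $R(t_{\pi(p-2)},t_{\pi(p-1)})\nabla_{t_{\pi(p)}}Z$.

Write $A_it=\nabla_tx_i$. Given $\eta\in\mathfrak S_{2s}$ and integers $\nu_1,\dots,\nu_p\ge0$ with sum $s$, cut the word $A_{\eta(1)}\cdots A_{\eta(2s)}$ into consecutive words $W_1,\dots,W_p$ of lengths $2\nu_1,\dots,2\nu_p$. Define
\[
E=E(p,s,Z)=\sum_{\eta,\nu}\sgn(\eta)\,\Omega(W_1x_1,\dots,W_px_p)\in\cV_p.
\]

\begin{lemma}\label{lem:van}
The vector field $\Upsilon_{\Gamma,X}[E]$ vanishes if $d<p+s$. It also vanishes, in any dimension, if two of $X_1,\dots,X_p$ are equal.
\end{lemma}

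\begin{proof}
At a given point, $\Omega$ evaluates to a linear map $\omega\colon\Lambda^p\R^d\to\R^d$, and each $A_i$ to a $d\times d$ matrix. Let $\theta_1,\dots,\theta_{2s}$ be anticommuting variables and put $B=(\sum_i\theta_iA_i)^2$. The entries of $B$ lie in a commutative ring. The value of $E$ is the coefficient of $t^s\theta_1\cdots\theta_{2s}$ in
\[
\omega\Big(\Lambda^p\big((1-tB)^{-1}\big)(X_1\wedge\dots\wedge X_p)\Big).
\]
This proves the second assertion, and the first one when $d<p$.

Let $d\ge p$. As in \cite{R}, we have $\operatorname{tr}B^k=0$ for $k\ge1$, because a cyclic shift of $2k$ odd factors changes the sign. Newton's identities then give $\det(1-tB)=1$. By Jacobi's formula for complementary minors, each $p\times p$ minor of $(1-tB)^{-1}$ is, up to sign, a minor of $1-tB$ of size $d-p$. It therefore has degree at most $d-p<s$ in $t$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
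The element $E$ is nonzero. Moreover, $\fg(E)\ne0$ in each of the following cases:
\begin{itemize}
\item[(i)] $p$ is odd, $2s=p-1$ and $Z=x_p$;
\item[(ii)] $p$ is even, $2s=p-2$ and $Z=\nabla_{x_{p-1}}x_p$;
\item[(iii)] $p$ is even, $2s=p$ and $Z=x_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Keep only the trees with the least possible number $\fl{p/2}$ of black vertices. Then $A_it$ becomes $x_i[t]$, and $Z$ becomes $Z_0=x_p$ or $Z_0=x_p[x_{p-1}]$. By \eqref{eq:R}, this part of $E$ is $2^{\fl{p/2}}$ times a signed sum of trees
\[
\gamma(y_2,\gamma(y_4,\dots;y_3);y_1).
\]
Here $y_i$ is the path corresponding to $W_{\pi(i)}x_{\pi(i)}$, which has an odd number of vertices. The special subtrees of the innermost black vertex are $y_p$ and $Z_0$ if $p$ is even. They are $y_{p-1}$ and $x_p[y_p]$ if $p$ is odd, and these differ in the parity of their size. In both cases the labelled tree determines $(y_1,\dots,y_p)$.

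Consider the terms in which $y_1,\dots,y_{p-1}$ are single vertices. They are indexed by the pairs $(\pi,\eta)$, with
\[
y_i=x_{\pi(i)}\quad(i<p),\qquad y_p=x_{\eta(1)}[\cdots x_{\eta(2s)}[x_{\pi(p)}]\cdots],
\]
and they have sign $\sgn(\pi)\sgn(\eta)$. These trees are distinct from each other and from the remaining terms. So $E\ne0$.

In cases (i)--(iii), the two special subtrees of the innermost black vertex of these trees have different sizes. The role of each white vertex can thus be read from the unlabelled tree, and no remaining term has this shape. Suppose that $(\pi,\eta)$ and $(\pi',\eta')$ give the same partitioned tree. Then $\pi'=g\pi$ and $\eta'=g\eta$, for a permutation $g$ that fixes the labels in $Z_0$. These include all labels greater than $2s$, so $g$ has the same sign as its restriction to $\{1,\dots,2s\}$. The two terms therefore have the same sign, and no cancellation occurs.
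\end{proof}

\subsection{Proofs of the threshold theorems}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose first that $1\le d<\fl{(n+r-1)/2}$. Put $p=\min(r,n-1)$ and $s=\fl{(n-p-1)/2}$. Then $p\ge2$, $2s\le p$ and $p+s=\fl{(n+r-1)/2}$. The element $E(p,s,x_p)$ has degree $p+2s+1\le n$. By Lemmas~\ref{lem:van} and~\ref{lem:nonzero}, it is a nonzero element of $\cV_r\cap\cK^d_r$.

Now let $d\ge\fl{(n+r-1)/2}$. It suffices to show that elements of $\cK^d_r$ have coefficient zero at every reduced tree of degree $n'\le n$.

If $r=1$, then $n'\le3$, and there are five such trees. With a single colour their monomials are $X$, $X'X$, $(X')^2X$, $X''X^2$ and $\Gamma'X^3$. Each of these comes from only one tree, so we are done.

Let $r\ge2$. Let $GL_r$ act on $\cT_r$ by linear substitution of the labels of the leaves only. This action preserves $\cK^d_r$, because the values of the $X_i$ at a point can be changed without changing their derivatives. Project $\cK^d_r$ onto the span of the reduced trees of degree $n'$ with $\ell$ leaves. The image is a polynomial representation of degree $\ell$. If it is nonzero, it contains a nonzero vector of balanced weight. Then some $\tau\in\cK^d_r$ has $\tau_T\ne0$ for a reduced tree $T$ of degree $n'$ with balanced leaf labels.

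If $\ell\le2r$, each label occurs on at most two leaves, contradicting Proposition~\ref{prop:two}. Otherwise $\ell=n'=n=2r+1$ and $d\ge\fl{3r/2}$, contradicting Proposition~\ref{prop:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $k=\fl{n/2}$ and $D=\fl{(3n-2)/4}=\fl{(n+k-1)/2}$. By Theorem~\ref{thm:A}, we have to decide when $\Upsilon\circ\Sigma_m$ is injective on $\cV^j_n$.

Let $m\ge k$ and $d\ge D$. Setting $\sigma_i=0$ for $i>k$, we may assume that $m=k$. The map $\Sigma_k$ is injective on $\cS^j_n$. To see this, let $\tau\ne0$, and let $b\le k$ be the greatest number of blocks in a tree occurring in $\tau$. Take the part of $\Sigma_k\tau$ in which exactly the labels $1,\dots,b$ occur. Applying $\fg$ to it gives $b!$ times the part of $\tau$ with $b$ blocks, which is nonzero. Since $\Sigma_k\cV^j_n\subset\cV_k$, Theorem~\ref{thm:C} with $r=k$ gives injectivity.

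Conversely, suppose that $m<k$ or $d<D$. Then $k\ge2$. In Lemma~\ref{lem:nonzero} take $p=k$. Use case (i) if $k$ is odd, case (ii) if $k$ is even and $n=2k$, and case (iii) if $k$ is even and $n=2k+1$. In each case $p+s=D$, and $\fg(E)$ is a nonzero element of $\cV^j_n$. Its counter-term is
\[
\sum_{i_1,\dots,i_k=1}^m\Upsilon_{\Gamma,(\sigma_{i_1},\dots,\sigma_{i_k})}[E].
\]
By Lemma~\ref{lem:van}, every term of this sum vanishes if $d<D$ or $m<k$.
\end{proof}

\subsection{Dimension counting}\label{sec:count}

For Gaussian noises we can also compute the dimension for every $m$. Let $F$ be the character of the Lie-admissible operad. Its components of degrees two and four are $e_1^2$ and $5e_1^4-e_2e_1^2-2e_3e_1+e_4$ \cite[Sec.~4.4]{BD}. We write $s_\lambda$ for the Schur functions.

\begin{proposition}
Let $\lambda$ run over the partitions with $1\le|\lambda|\le k$ and at most $m$ parts. Then
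\begin{align*}
\dim\cG^g_{2k}(d,m)&=\sum_\lambda\langle F,s_{2\lambda}\rangle\qquad\text{if }d\ge\fl{(3k-1)/2},\\
\dim\cG^g_{2k}(1,m)&=\sum_\lambda\,[q^{2|\lambda|-1}]\,s_{2\lambda}(1,q,q^2,\dots).
\end{align*}
\end{proposition}

\begin{proof}
Neither side of the first formula depends on $m$ once $m\ge k$; for the left side this is Theorem~\ref{thm:B}. So let $m\le k$. The space $\Sigma_m\cV^g_{2k}$ consists of the $O(m)$-invariants of degree at most $2k$ in $\cV_m$, and the right side counts these. As $\cV_m\subset\cV_k$, Theorem~\ref{thm:C} shows that $\Upsilon$ is injective on this space.

If $d=1$, a connection that is normal at a point vanishes near that point. A geometric counter-term is therefore determined by its values for $\Gamma=0$, where $\Upsilon[\Pi\tau]=\Upsilon[\tau]$. Any $2i$ nonnegative integers with sum $2i-1$ are the numbers of children of the vertices of some rooted tree. So in degree $2i$ we obtain all $O(m)$-invariant polynomials in the derivatives of the $\sigma_a$ that have total order $2i-1$. The Cauchy identity \cite{Mac} gives the second formula.
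\end{proof}

For space-time white noise we have $k=2$, and the two formulae cover all $d$ and $m$. The partitions $(1)$, $(2)$ and $(1,1)$ contribute $1,5,9$ to the first and $1,3,1$ to the second. The dimensions of $\cG^g_4(d,m)$ are as follows; the scalar equation is the setting of \cite{BB}, and the value $15$ is that of \cite{BGHZ}.
\[
\begin{array}{c|cc}
 & m=1 & m\ge2\\\hline
d=1 & 4 & 5\\
d\ge2 & 6 & 15
\end{array}
\]

\end{document}
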